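\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
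\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Higher rank dHYM connections and stability conditions]{Deformed Hermitian Yang-Mills connections of higher rank and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bundles $E\otimes L^k$ on an arbitrary projective manifold, where $E$ is a vector bundle of any rank and $L$ is a line bundle, while the K\"ahler class is scaled by the same large factor $k$.

For a generic complexified K\"ahler class and in the supercritical range, we show that Bridgeland stability of $E\otimes L^k$ implies the existence of a deformed Hermitian Yang-Mills connection, provided the graded object of $E$ is locally free. In every phase, if $L^k$ is stable and solves the rank one equation, then stability and solvability are equivalent for all such indecomposable $E$.

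The main step shows that the complexes which destabilise $E\otimes L^k$ come from a bounded family of subsheaves of $E$. It rests on a Harnack inequality for central charges.
\end{abstract}

\maketitle

\section{Introduction}

The mirror of the Thomas-Yau-Joyce conjecture predicts that Bridgeland stable holomorphic bundles carry deformed Hermitian Yang-Mills (dHYM) connections, see \cite{CY,DMS}. At a fixed scale this fails even for line bundles \cite{CS}. Stoppa \cite{St} showed that it can be recovered in the limit $\omega\mapsto k\omega$, $L\mapsto L^k$, which leaves the equation unchanged. His results concern line bundles on certain toric threefolds. Line bundles on surfaces are treated by Fan \cite{Fan} and M\"akel\"a \cite{Ma}.

In higher rank the equation is a fully nonlinear system, and much less is known. Dervan, McCarthy and Sektnan \cite{DMS} solve it in the large volume limit, where $L$ is trivial, assuming an asymptotic inequality for subsheaves in place of Bridgeland stability. Collins and Zhang \cite{CZ} treat a class of equivariant bundles on surfaces. The purpose of this paper is to obtain solutions from genuine Bridgeland stability, in Stoppa's limit, for bundles of any rank on any projective manifold.

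Let $X\subset\PP^N$ be smooth and connected, of dimension $n\geq2$. Fix any K\"ahler form $\omega$ in the hyperplane class $H$, and any line bundle $L$, with $\alpha=c_1(L)$. We write $\HH$ for the upper half-plane. By the work of Li \cite{Li} and its extension in \cite{LLL}, for $\Imm z\gg0$ there are Bridgeland stability conditions $\sigma_z$ on $D^b(X)$ with central charge
\begin{equation}\label{charge}
Z_z(K)=-\int_Xe^{-zH}\gamma\,\ch(K),\qquad\gamma=\td(N_{X/\PP^N})^{-1}.
\end{equation}
We fix $\zeta=b+\ii a\in\HH$, corresponding to the K\"ahler form $a\omega$ and the $B$-field $b\omega$. We study $E\otimes L^k$ with respect to $\sigma_{k\zeta}$.

Represent $\gamma$ by a sum $\Gamma$ of closed real $(j,j)$-forms. Given a Hermitian metric $h$ on $E\otimes L^k$, let $\Theta_h$ be $\frac{\ii}{2\pi}$ times its curvature. The dHYM equation attached to \eqref{charge} is
\begin{equation}\label{dHYM}
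\Imm\Big(\overline{Z_{k\zeta}(E\otimes L^k)}\,\big(e^{\Theta_h-k\zeta\omega}\,\Gamma\big)^{(n,n)}\Big)=0,
\end{equation}
where $\Imm$ acts on the scalar coefficients of the powers of $\Theta_h$. For $\Gamma=1$, $\gamma=1$ this is the higher rank equation of Collins and Yau \cite{CY}.

We say that $E$ is \emph{solvable at large scale} if \eqref{dHYM} has solutions $h_k$ for all large $k$, and $\Theta_{h_k}-k\alpha_0\operatorname{Id}$ is uniformly bounded for some closed real $(1,1)$-form $\alpha_0\in\alpha$.

When $(\alpha-\zeta H)^n\neq0$ we define a slope by
\begin{equation}\label{slope}
\mu(F)=\frac{n}{\rk F}\,\Imm\frac{c_1(F)\cdot(\alpha-\zeta H)^{n-1}}{(\alpha-\zeta H)^n}.
\end{equation}
As in \cite{DMS}, we need a regularity condition. We call $E$ \emph{sufficiently smooth} if it is either $\mu$-unstable, or every saturated subsheaf $F$ with $\mu(F)=\mu(E)$ is a subbundle. This only restricts strictly $\mu$-semistable bundles.

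\begin{thm}[Theorem \ref{MainThm}]\label{MainIntro}
For all $\zeta\in\HH$ outside a set of measure zero, depending only on $X\subset\PP^N$ and $L$, the following holds. Let $E$ be a vector bundle such that $E\otimes L^k$ is $\sigma_{k\zeta}$-semistable for all large $k$, with phases converging to a point of $(0,1)$.
\begin{enumerate}
\item[$(i)$] If $E$ is sufficiently smooth and $E\otimes L^k$ is stable for all large $k$, then $E$ is solvable at large scale.
\item[$(ii)$] If $\rk E$ and $c_1(E)\cdot H^{n-1}$ are coprime, then $E$ is solvable at large scale, both for \eqref{dHYM} and for the equation with $\Gamma=1$.
\end{enumerate}
\end{thm}

The interval $(0,1)$ is the supercritical range of phases. The main work lies in deciding when $E\otimes L^k$ is Bridgeland stable, and this can be done in every phase.

Let $\Sigma\subset\HH$ be the \emph{stable locus} of $L$. This is the open set of points $\zeta$ with $(\alpha-\zeta H)^n\ne0$ having a neighbourhood $U$ such that, for all large $k$, $L^k$ is $\sigma_{k\zeta'}$-stable for every $\zeta'\in U$. We call $\zeta\in\Sigma$ \emph{supercritical} if the phases of $L^k$ converge to a point of $(0,1)$. Set
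\[
\Delta_k(F)=\Imm\frac{Z_{k\zeta}(F\otimes L^k)}{Z_{k\zeta}(E\otimes L^k)}.
\]
We call $E$ \emph{asymptotically stable} if each saturated subsheaf $0\neq F\subsetneq E$ satisfies $\Delta_k(F)<0$ for large $k$. Allowing equality defines \emph{asymptotic semistability}.

\begin{thm}[Corollary \ref{GenericCor} and Theorem \ref{AlgThm}]\label{AlgIntro}
Let $E$ be a vector bundle.
\begin{enumerate}
\item[$(i)$] For $\zeta$ outside a set of measure zero independent of $E$, if $E\otimes L^k$ is $\sigma_{k\zeta}$-semistable for all large $k$, then $\zeta\in\Sigma$.
\item[$(ii)$] Let $\zeta\in\Sigma$, and suppose that $\zeta$ is supercritical or that $E$ is sufficiently smooth. Then $E\otimes L^k$ is $\sigma_{k\zeta}$-(semi)stable for all large $k$ if and only if $E$ is asymptotically (semi)stable.
\end{enumerate}
\end{thm}

As a result, the correspondence in rank one implies the correspondence in all ranks.

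\begin{thm}[Theorem \ref{EquivThm}]\label{EquivIntro}
Let $\zeta\in\Sigma$, and suppose that $L$ solves the rank one dHYM equation at $\zeta$. This is automatic if $\zeta$ is supercritical. For an indecomposable, sufficiently smooth vector bundle $E$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $E\otimes L^k$ is $\sigma_{k\zeta}$-stable for all large $k$;
\item[$(ii)$] $E$ is asymptotically stable;
\item[$(iii)$] $E$ is solvable at large scale.
\end{enumerate}
\end{thm}

\begin{exm}
The assumptions on $L$ hold at every $\zeta\in\HH$ if $\alpha$ has a representative with constant eigenvalues. At a given $\zeta$ they also hold for all nearby rational classes. This gives an open set of examples on every $X$, and for $n\geq3$ it includes subcritical phases. See Section \ref{ExSec}.
\end{exm}

\begin{rmk}
We comment on the scope of these results and on the proofs.
\begin{enumerate}
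\item We do not prove that solvability of the rank one equation always forces $\zeta\in\Sigma$. So our implication from solutions to stability assumes the stability of $L^k$. Theorem \ref{MainIntro} needs no such assumption. We make no claim about solutions when $E$ is not sufficiently smooth.
\item Taking $E=\olo_X$ in Theorem \ref{AlgIntro} $(i)$ shows that semistability of $L^k$ and genericity imply stability, in any dimension and phase. This question is raised for threefolds in \cite{St}. Here the $B$-field must also be generic.
\item The difficulty in Theorem \ref{AlgIntro} is that a destabiliser is a complex, depending on $k$, in a heart with no explicit description. We use that its central charge is a polynomial in $\zeta$ whose leading coefficient is its rank. A Harnack inequality turns the integrality of the rank into a rigidity statement: $L^k$ is a simple object modulo objects of small mass.
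\item For trivial $L$, the comparison of Li's stability conditions with limit stability is studied by Xu \cite{Xu}.
\item The analytic step, Proposition \ref{AnalyticProp}, perturbs the Hermitian Yang-Mills equation of a balanced metric determined by $L$. The strategy is that of \cite{DMS}, and Delloque \cite{De} proves a general local correspondence of this kind. See also \cite{Ta} for a perturbation from the $J$-equation. We include a direct proof of the case we need.
\end{enumerate}
\end{rmk}

Section \ref{StabSec} contains background on the stability conditions and the Harnack inequality. Destabilisers are classified in Section \ref{SubSec}. The dHYM equation is solved in Section \ref{dHYMSec}, and Section \ref{ExSec} provides examples.

\section{Stability conditions at large scale}\label{StabSec}

\subsection{Some stability conditions on projective manifolds}
We write $\phi^\pm(K)$ for the largest and smallest phases of the Harder-Narasimhan (HN) factors $K_i$ of an object $K$. Its mass is $m(K)=\sum_i|Z(K_i)|$.

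Let $Y$ be the $N$-th power of an elliptic curve, and let $H_Y$ be the sum of the pullbacks of the origin. Let $\pi\colon Y\to\PP^N$ be the quotient by $(\Z/2)^N\rtimes S_N$. It is finite and flat, and $\pi^*\olo(1)\cong\olo(2H_Y)$. We write $\iota\colon X\to\PP^N$ for the inclusion.

\begin{thm}[\cite{Liu}; \cite{Li}, Sections 5 and 6; \cite{LLL}, Sections 4--6; \cite{CF}, Section 2]\label{LiThm}
There is a continuous family $\sigma^Y_z$, $z\in\HH$, of stability conditions on $D^b(Y)$ with the support property and central charge $-\int_Ye^{-zH_Y}\ch$. Skyscraper sheaves are stable of phase $1$, and the following hold.
\begin{enumerate}
\item[$(i)$] $\sigma^Y_z\otimes\olo(H_Y)=\sigma^Y_{z+1}$.
\item[$(ii)$] Let $[l]$ be multiplication by $l\geq1$. The phases and mass of $K$ for $\sigma^Y_{l^2z}$ are those of $[l]_*K$ for $\sigma^Y_z$.
\item[$(iii)$] The functions $\phi^\pm(K)$ and $\log m(K)$ are Lipschitz in $z$ for the hyperbolic metric, with a constant depending only on $N$.
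\item[$(iv)$] Through $\pi^*$, $\sigma^Y_{2z}$ induces a stability condition on $\PP^N$. For $\Imm z$ large enough, through $\pi^*\iota_*$, it induces a stability condition $\sigma_z$ on $X$. Its central charge is \eqref{charge}, after division by $\deg\pi$.
\end{enumerate}
\end{thm}

In $(iv)$, an object is semistable of phase $\phi$ exactly when its image is. Properties $(i)$--$(iii)$ are stated in the references for rational $z$, and extend by continuity.

We also use two standard facts. Mass is subadditive on exact triangles \cite{Ik}. Since skyscraper sheaves are stable of phase $1$, coherent sheaves on $X$ have phases in $[1-n,1]$, and similarly on $\PP^N$ (see \cite{Br}, Lemma 10.1).

It is convenient to absorb $L^k$ into the stability condition. For $K\in D^b(X)$ we set
\begin{gather*}
\phi^\pm_{k,\zeta}(K)=\phi^\pm_{\sigma_{k\zeta}}(K\otimes L^k),\qquad w_{k,\zeta}=\phi^+_{k,\zeta}-\phi^-_{k,\zeta},\\
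m_{k,\zeta}(K)=k^{-n}m_{\sigma_{k\zeta}}(K\otimes L^k),\qquad p_{k,K}(\zeta)=k^{-n}Z_{k\zeta}(K\otimes L^k).
\end{gather*}
In the rest of this Section and in Section \ref{SubSec}, phases, masses and stability of $K$ are meant in this sense, and we often drop the subscripts.

The function $p_{k,K}$ is a polynomial of degree at most $n$. As $k\to\infty$,
\[
p_{k,\olo}\longrightarrow p,\qquad p(\zeta):=-\frac{(\alpha-\zeta H)^n}{n!}.
\]
The coefficient of $\zeta^n$ in $p_{k,K}$ is exactly $\rk K$ times that of $p$.

Write $\DD=R\mathcal{H}om(-,\olo_X)$. Let $\deg_d$ denote the degree of the $d$-dimensional cycle of a sheaf.

\begin{lemma}\label{EstLem}
Let $\zeta,\zeta'$ lie in a compact subset of $\HH$, and let the sheaf $G$ lie in a bounded family. There is a constant $C$ such that, for all large $k$ and all $K\in D^b(X)$:
\begin{enumerate}
\item[$(a)$] the values of $\phi^\pm(K)$ and $\log m(K)$ at $\zeta$ and $\zeta'$ differ by at most $C|\zeta-\zeta'|$, and here $C$ is independent of $L$;
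\item[$(b)$] $\phi^-(K\otimes G)\geq\phi^-(K)-C/k$ and $\phi^+(K\otimes\DD G)\leq\phi^+(K)+C/k$;
\item[$(c)$] if $\dim\operatorname{supp}K\leq d$, then $\sum_i\deg_d\cH^i(K)\leq Ck^{n-d}\,m(K)$;
\item[$(d)$] if $\dim\operatorname{supp}G\leq d$, then $m(G)\leq Ck^{d-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim $(a)$ is Theorem \ref{LiThm} $(iii)$, since scaling by $k$ is a hyperbolic isometry.

For $(b)$, the phases of $K(-j)$ at $\zeta$ are those of $K$ at $\zeta+j/k$. So they differ from those of $K$ by $O(|j|/k)$. Resolve $G$ by sums of line bundles $\olo(-j)$, and keep the terms in degrees $[-n,0]$. The integers $j$ can be taken bounded. Since $\operatorname{Ext}^{n+1}$ vanishes between coherent sheaves, $G$ is a direct summand of this complex. Thus $K\otimes G$ is a summand of an iterated extension of objects $K(-j)[i]$ with $i\geq0$. Dually, $K\otimes\DD G$ is a summand of an iterated extension of objects $K(j)[-i]$ with $i\geq0$.

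For $(c)$ and $(d)$, choose $l$ with $l^2\leq k<4l^2$ and set $K'=[l]_*\pi^*\iota_*(K\otimes L^k)$. Up to the factor $\deg\pi$, the number $k^nm(K)$ is the mass $m'(K')$ for $\sigma^Y_z$, where $z=2k\zeta/l^2$ stays in a compact set. The functor $K\mapsto K'$ is exact on sheaves, and multiplies $\deg_d$ by a constant times $l^{2d}$.

Let $\Lambda$ be the intersection of $d$ general members of $|3H_Y|$. The cohomology sheaves of $K'\otimes\olo_\Lambda$ have finite length $3^d\deg_d\cH^i(K')$, and its mass is the sum of these lengths. By the Koszul resolution of $\olo_\Lambda$ and Theorem \ref{LiThm} $(i)$, $(iii)$, this mass is at most $Cm'(K')$. This proves $(c)$.

The bundle $\cG=\bigoplus_{j=0}^N\olo(3jH_Y)$ generates $D^b(Y)$, so the diagonal lies in the thick subcategory generated by $\cG\boxtimes\cG$ \cite{Or,BvdB}. Hence $G'$ is a summand of an iterated extension of a fixed number of shifts of $R\Gamma(G'\otimes\cG)\otimes\cG$. Therefore
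\[
m'(G')\leq C\sum_{i,j}h^i\big(Y,\pi^*\iota_*(G\otimes L^k)\otimes\olo(3jl^2H_Y)\big)=O(k^d).
\]
The last bound is the usual growth estimate for cohomology (\cite{La}, Example 1.2.33). Its proof, by induction on $d$ using hyperplane sections, is uniform in a bounded family by generic flatness.
\end{proof}

\subsection{A Harnack inequality}
At a point $\zeta$ with $p(\zeta)\neq0$ we write
\[
\rho(K)=p_{k,K}(\zeta)/p_{k,\olo}(\zeta).
\]
In the next two statements we fix $\zeta_0$ with $p(\zeta_0)\neq0$, and a measurable set $S'\subset\HH$ with Lebesgue density $1$ at $\zeta_0$. The constants depend on $L$ only through $p$, and are locally uniform in $p$.

\begin{lemma}\label{Harnack}
There is a constant $C$ such that the following holds for large $k$. Suppose $w_{k,\zeta}(\olo)\leq\eta$ for all $\zeta\in S'$. Let $A\to\olo\to B$ be an exact triangle such that, at $\zeta_0$, all HN phases of $A$ and $B$ lie in an interval of length $3/4$. Then, at $\zeta_0$, for $K=A$ and $K=B$,
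\begin{equation}\label{HarnackIneq}
|\rk K-\Rea\rho(K)|\leq C\big(|\Imm\rho(K)|+\eta\,m(K)\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose a closed disc $U$ around $\zeta_0$ on which $p\neq0$ and on which phases move by at most $1/10$. We claim that, for all polynomials $p'$ near $p$ and all polynomials $q$ of degree at most $n$,
\begin{equation}\label{PolyIneq}
\|q\|\leq C\Big(|q(\zeta_0)|+\sup_{S'\cap U}\max\{\Imm(q/p'),0\}\Big).
\end{equation}
Otherwise, by compactness, there is $q\neq0$ with $q(\zeta_0)=0$ and $\Imm(q/p)\leq0$ on $S'\cap U$. But a nonzero holomorphic function vanishing at $\zeta_0$ has positive imaginary part on a set of density $1/2$ at $\zeta_0$. This is a contradiction.

At $\zeta\in S'\cap U$ the phases of $A$ and $B$ lie in an interval of length less than $1$. Hence $\phi^+(A)\leq\phi^+(\olo)$ and $\phi^-(B)\geq\phi^-(\olo)$. Summing over HN factors and using Lemma \ref{EstLem} $(a)$, we find on $S'\cap U$
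\[
\Imm(p_{k,A}/p_{k,\olo})\leq C\eta\,m_{k,\zeta_0}(A),\qquad-\Imm(p_{k,B}/p_{k,\olo})\leq C\eta\,m_{k,\zeta_0}(B).
\]
Apply \eqref{PolyIneq} with $p'=p_{k,\olo}$ and $q=\pm(p_{k,K}-\Rea\rho(K)\,p_{k,\olo})$, where $\rho(K)$ is taken at $\zeta_0$. The coefficient of $\zeta^n$ in $q$ is a fixed nonzero multiple of $\rk K-\Rea\rho(K)$. This gives \eqref{HarnackIneq}.
\end{proof}

\begin{prop}\label{GapProp}
There is $\eta>0$ such that, if $w_{k,\zeta}(\olo)\leq\eta$ on $S'$ for all large $k$, then $\zeta_0\in\Sigma$.
\end{prop}

\begin{proof}
By continuity the bound also holds at $\zeta_0$. Suppose $\olo$ is not stable at a point $\zeta$ with $|\zeta-\zeta_0|\leq\eta$. Then there is a triangle $A\to\olo\to B$ with $A,B\neq0$, whose phases at $\zeta$ lie between $\phi^-(\olo)$ and $\phi^+(\olo)$. At $\zeta_0$ the phases of all three objects lie in an interval of length $C\eta$. So for $K=A,B$ we have
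\[
\Rea\rho(K)>0,\qquad m(K)\leq C\Rea\rho(K),\qquad|\Imm\rho(K)|\leq C\eta\Rea\rho(K).
\]
For small $\eta$, \eqref{HarnackIneq} gives $|\rk K-\Rea\rho(K)|<\Rea\rho(K)$. Thus $\rk A\geq1$ and $\rk B\geq1$, which contradicts $\rk A+\rk B=1$.
\end{proof}

\begin{cor}\label{GenericCor}
Let $S=\{\zeta\in\HH:w_{k,\zeta}(\olo)\to0\}$. Then $S\setminus\Sigma$ has measure zero. If some vector bundle $E$ is semistable at $\zeta$ for all large $k$, then $\zeta\in S$.
\end{cor}

\begin{proof}
By Lemma \ref{EstLem} $(a)$, $S$ is closed and the convergence is uniform on compact subsets of $S$. By Proposition \ref{GapProp}, every density point of $S$ with $p\neq0$ lies in $\Sigma$. The first claim follows from the Lebesgue density theorem. For the second, $\olo$ is a summand of $E\otimes E^\vee$. So $w(\olo)\leq w(E)+C/k$ by Lemma \ref{EstLem} $(b)$.
\end{proof}

\section{Destabilising subobjects}\label{SubSec}

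In this Section we fix $\zeta\in\Sigma$ and prove Theorem \ref{AlgIntro} $(ii)$. Let $\phi=\phi_k$ be the phase of $\olo$, and let
\[
\cA_k=\cP\big((\phi_k-\tfrac12,\phi_k+\tfrac12]\big)
\]
be the heart centred at this phase. The function $\Rea\rho$ is additive and nonnegative on $\cA_k$. Lemma \ref{Harnack} applies at $\zeta$ with $\eta=0$.

We call a sequence of objects \emph{narrow} if all its HN phases are $\phi_k+O(1/k)$. Vector bundles are narrow by Lemma \ref{EstLem} $(b)$.

\subsection{Auxiliary results}
For a torsion-free sheaf $Q$, define $T(Q)$ by the triangle
\begin{equation}\label{Ttriangle}
T(Q)\to Q\to\DD(Q^\vee).
\end{equation}
Its cohomology sheaves lie in degrees $\geq1$. They are supported where $Q$ is not locally free, which has codimension at least $2$. So, for $Q$ in a bounded family,
\begin{equation}\label{Tbounds}
\phi^+(T(Q))\leq0,\qquad m(T(Q))=O(k^{-2}).
\end{equation}
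In particular, by Lemma \ref{EstLem} $(b)$, torsion-free sheaves are narrow when $\zeta$ is supercritical.

\begin{lemma}\label{NoSmall}
Fix $j\in\Z$, and let $K_k$ be objects with $m(K_k)\to0$.
\begin{enumerate}
\item[$(i)$] If $\phi^+(K_k)\leq\phi_k+o(1)$, then $\Hom(\olo(j),K_k)=0$ for large $k$.
\item[$(ii)$] If $\phi^-(K_k)\geq\phi_k-o(1)$, then $\Hom(K_k,\olo(j))=0$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumptions are preserved by twisting, so we take $j=0$. In $(i)$ we may discard the HN factors of phase less than $\phi_k$, so that $K_k\in\cA_k$.

Let $I$ be the image in $\cA_k$ of a nonzero map $\olo\to K_k$. Its phases lie in $[\phi_k,\phi_k+o(1)]$, and those of the kernel lie in $(\phi_k-\frac12,\phi_k]$. Moreover $0<\Rea\rho(I)\leq\Rea\rho(K_k)=o(1)$. By \eqref{HarnackIneq}, $\rk I=(1+o(1))\Rea\rho(I)$. So $0<\rk I<1$, which is absurd. The proof of $(ii)$ is dual.
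\end{proof}

The following is the key step.

\begin{prop}\label{SubProp}
Let $E$ be a vector bundle. For infinitely many $k$, let $A_k\to E\to B_k$ be exact triangles with $A_k$, $B_k$ nonzero and narrow. After passing to a subsequence, there are saturated subsheaves $0\neq F_k\subsetneq E$, lying in a bounded family, such that
\[
\rho(A_k)=\rho(F_k)+O(k^{-2}).
\]
If $\zeta$ is supercritical, or if $F_k$ is a subbundle, then $A_k\cong F_k$.
\end{prop}

\begin{proof}
Fix a nonprincipal ultrafilter on the given set of integers $k$. All statements below are meant for $k$ in a set belonging to it.

\smallskip
\emph{Step 1: a quotient category.} For $K\in\cA_k$ put
\[
e^+(K)=\max_{K'\subset K}\Imm\rho(K'),\qquad e^-(K)=\max_{K\twoheadrightarrow K''}\big(-\Imm\rho(K'')\big).
\]
These are the sums of $|\Imm\rho|$ over the HN factors with phase above and below $\phi$ respectively. Thus $e^+-e^-=\Imm\rho$, and $m$ is comparable to $\Rea\rho+e^++e^-$.

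In the ultraproduct of the abelian categories $\cA_k$, let $\cB$ be the full subcategory of sequences with $\Rea\rho=O(1)$ and $e^\pm=O(1/k)$. It contains all vector bundles, as well as $A=(A_k)$ and $B=(B_k)$.

Let $I$ be the image of a morphism $f\colon K\to K'$ in $\cB$. Then $e^+(I)\leq e^+(K')$ and $e^-(I)\leq e^-(K)$, so $I\in\cB$. Next, $e^+(\ker f)\leq e^+(K)$ and $\Imm\rho(\ker f)=O(1/k)$, so $\ker f\in\cB$. Dually, $\operatorname{coker}f\in\cB$. Hence $\cB$ is abelian.

The objects of $\cB$ with $\Rea\rho=O(1/k)$, or equivalently $m=O(1/k)$, form a Serre subcategory $\cB_0$. By Lemma \ref{EstLem} $(c)$ with $d=n$, they vanish at the generic point of $X$. So restriction to the generic point descends to $\cB/\cB_0$.

\smallskip
\emph{Step 2: $\olo$ is simple in $\cB/\cB_0$.} Let $K\subset\olo$ in $\cB$. The HN factors of $K$ with phase less than $\phi-\frac14$ have total mass at most $Ce^-(K)$, so we may discard them. Then $K$ and $\olo/K$ have phases in $[\phi-\frac14,\phi+\frac12]$. By \eqref{HarnackIneq},
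\[
\Rea\rho(K)=\rk K+O(1/k).
\]
The left hand side lies in $[0,1]$. So either $K$ or $\olo/K$ lies in $\cB_0$.

Let $\cS\subset\cB/\cB_0$ consist of the objects isomorphic to some $\olo^{\oplus s}$. It is semisimple, and closed under subobjects and quotients. The generic fibre of such an object is an $s$-dimensional vector space in degree $0$. The generic fibre functor is faithful on $\cS$, because a nonzero morphism has an isomorphism $\olo\to\olo$ as a component.

Take a nonzero map of sheaves between $\olo$ and $\olo(j)$, in whichever direction exists. It is nonzero in $\cB/\cB_0$, so it is a monomorphism or an epimorphism there. Its cokernel or kernel has $\Rea\rho=O(1/k)$, so it is an isomorphism. In the same way, a generic isomorphism $\olo(-j)^{\oplus r}\to E$, with $r=\rk E$, is a monomorphism in $\cB/\cB_0$ and hence an isomorphism.

It follows that $E$, $A$ and $B$ lie in $\cS$, and that their generic fibres form a short exact sequence of vector spaces. Let $F_k\subset E$ be the saturated subsheaf with the same generic fibre as $A_k$, and let $s$ be its rank.

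\smallskip
\emph{Step 3: detecting morphisms.} We claim that, for fixed $j$,
\begin{equation}\label{detect}
\text{a generically zero map $\olo(j)\to B_k$ or $A_k\to\olo(j)$ is zero.}
\end{equation}
Indeed, a sequence of such maps vanishes in $\cB/\cB_0$, so its image lies in $\cB_0$. This image is a subobject of $B_k$ or a quotient of $A_k$. So Lemma \ref{NoSmall} applies.

The bundle $E$ is both a subbundle and a quotient of sums of line bundles $\olo(j)$. The corresponding short exact sequences of bundles are exact in $\cA_k$. So $A_k$ maps nontrivially to some $\olo(j)$, and some $\olo(j)$ maps nontrivially to $B_k$. By \eqref{detect}, $0<s<r$.

\smallskip
\emph{Step 4: boundedness.} Fix a generic isomorphism $E\to\olo(j)^{\oplus r}$. For some choice of $s$ coordinates, the map $A\to\olo(j)^{\oplus s}$ is a generic isomorphism. It is then an isomorphism in $\cB/\cB_0$, so its cone is torsion and has mass $O(1/k)$.

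By Lemma \ref{EstLem} $(c)$ with $d=n-1$, the cokernel of $\cH^0(A_k)\to\olo(j)^{\oplus s}$ has bounded degree. This map factors through the injection $F_k\to\olo(j)^{\oplus s}$. Hence the degree of $F_k$ is bounded below. By Grothendieck's lemma (\cite{HL}, Lemma 1.7.9), the sheaves $F_k$ and $Q_k=E/F_k$ lie in a bounded family.

\smallskip
\emph{Step 5: comparison of $A_k$ and $F_k$.} We drop the index $k$. Choose a presentation $0\to R\to\olo(-j)^{\oplus c}\to F\to0$, with $j$ fixed and $R$ in a bounded family. By Lemma \ref{EstLem} $(b)$, $\Hom(R[1],B)=0$. So $\Hom(F,B)$ injects into $\Hom(\olo(-j)^{\oplus c},B)$. By \eqref{detect}, the map $F\to B$ vanishes, and $E\to B$ factors through $Q$.

Dually, a presentation of $Q^\vee$ shows that $\Hom(A,\DD(Q^\vee))$ injects into $\Hom(A,\olo(j)^{\oplus c})$. So $E\to\DD(Q^\vee)$ factors through $B$. We obtain maps
\[
Q\to B\to\DD(Q^\vee).
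\]
Their composite is the map in \eqref{Ttriangle}, since the two agree on $E$ and $\Hom(F[1],\DD(Q^\vee))=0$.

Let $T_1$, $T_2$ be the fibres of these two maps, and let $T=T(Q)$. The octahedral axiom gives triangles
\[
F\to A\to T_1,\qquad T_1\to T\to T_2.
\]
By Lemma \ref{EstLem} $(b)$,
\[
\phi^-(T_1)\geq\phi-O(1/k),\qquad\phi^+(T_2)\leq\phi+O(1/k).
\]
The object $T_1$ is an extension of $T$ by $T_2[-1]$. If $F$ is a subbundle, then $T=0$. If $\zeta$ is supercritical, then $\phi^+(T)\leq0<\lim\phi_k$. In either case the phase bounds force $T_1=0$, so $A\cong F$.

In general, take cohomology $H^i$ with respect to the heart $\cA_k$. We have $H^i(T_1)=0$ for $i>0$ and $H^i(T_2)=0$ for $i<0$. Hence $H^i(T_1)\cong H^i(T)$ for $i<0$, and $J:=H^0(T_1)$ is a subobject of $H^0(T)$. So $\Rea\rho(J)$ and $\Imm\rho(J)$ are at most $Cm(T)$. Also $\Rea\rho(J)\geq0$ and $\Imm\rho(J)\geq-\Rea\rho(J)$, by the bound on $\phi^-(T_1)$. Therefore $|\rho(T_1)|\leq Cm(T)=O(k^{-2})$, by \eqref{Tbounds}.
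\end{proof}

\subsection{The stability criterion}
For a fixed sheaf $F$ of positive rank, $\Delta_k(F)$ is a rational function of $k$. So its sign is eventually constant. Expanding in $1/k$ gives
\begin{equation}\label{expansion}
\Delta_k(F)=\frac{\rk F}{k\rk E}\big(\mu(F)-\mu(E)\big)+O(k^{-2}).
\end{equation}

\begin{thm}\label{AlgThm}
Let $\zeta\in\Sigma$ and let $E$ be a vector bundle. Suppose that $\zeta$ is supercritical or that $E$ is sufficiently smooth. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $E\otimes L^k$ is $\sigma_{k\zeta}$-(semi)stable for all large $k$;
\item[$(ii)$] the same holds for infinitely many $k$;
\item[$(iii)$] $E$ is asymptotically (semi)stable.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $(i)$ implies $(ii)$. Assume $(ii)$, let $0\neq F\subsetneq E$ be saturated, and put $Q=E/F$. If $\zeta$ is supercritical or $F$ is a subbundle, then $F$ and $Q$ are narrow. So $F$ is a subobject of $E$ in $\cA_k$, and $\Delta_k(F)$ has the required sign.

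For any $F$, Lemma \ref{EstLem} $(b)$ shows that $F$ and $Q$ have no $\cA_k$-cohomology in positive degrees. So $H^0(Q)$ is a quotient of $E$ in $\cA_k$. By \eqref{Ttriangle}, $H^i(Q)\cong H^i(T(Q))$ for $i<0$, and thus $\rho(H^0(Q))=\rho(Q)+O(k^{-2})$. Semistability and \eqref{expansion} give $\mu(Q)\geq\mu(E)$. Hence $E$ is $\mu$-semistable. If $E$ is sufficiently smooth, each $F$ is then a subbundle or has $\mu(F)<\mu(E)$. This proves $(iii)$.

Assume that $(iii)$ holds and $(i)$ fails. Since $E$ is narrow, for infinitely many $k$ there are triangles as in Proposition \ref{SubProp} with $\Delta_k(A_k)\geq0$ in the stable case, and $\Delta_k(A_k)>0$ in the semistable case. The sheaves $F_k$ lie in a bounded family, so we may assume that they have the same Chern character. By \eqref{expansion}, $\mu(F_k)\geq\mu(E)$.

Now $E$ is $\mu$-semistable by $(iii)$, so equality holds. Thus $\zeta$ is supercritical or $F_k$ is a subbundle. In both cases $A_k\cong F_k$, which contradicts $(iii)$.
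\end{proof}

\section{Deformed Hermitian Yang-Mills connections}\label{dHYMSec}

\subsection{The rank one equation}
We say that a closed real $(1,1)$-form $\alpha_0\in\alpha$ solves the rank one equation at $\zeta=b+\ii a$ if $(\alpha_0-\zeta\omega)^n/\omega^n$ has constant argument. We recall the Nakai-Moishezon criterion, which builds on the work of Chen \cite{Ch}.

\begin{thm}[\cite{CLT}, Corollary 1.5]\label{NMThm}
Put $\Xi=\alpha-bH+\ii aH$, and suppose $\Xi^n\in\R_{>0}e^{\ii\vartheta}$ with $\vartheta\in(0,\pi)$. If
\[
\int_V\Rea\Xi^{\dim V}-\cot(\vartheta)\Imm\Xi^{\dim V}>0
\]
for all proper irreducible subvarieties $V\subset X$, then the rank one equation has a solution.
\end{thm}

As in \cite{St}, these inequalities come from sheaves supported on subvarieties.

\begin{cor}\label{RankOne}
If $\zeta\in\Sigma$ is supercritical, then the rank one equation is solvable at $\zeta$.
\end{cor}

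\begin{proof}
Let $\dim V=d<n$. All points near $\zeta$ are supercritical points of $\Sigma$. At each of them the phases of $\olo_V\otimes L^k$ lie in $[\phi_k-O(1/k),1]$, by Lemma \ref{EstLem} $(b)$. Moreover $k^{n-d}p_{k,\olo_V}$ converges to $p_V=-\int_V(\alpha-\zeta H)^d/d!$. Hence $\Imm(p_V/p)\geq0$ near $\zeta$.

Since $\deg p_V=d<n$, the function $p_V/p$ is not constant. By the open mapping theorem the inequality is strict. This is the inequality of Theorem \ref{NMThm}, with $\vartheta=\pi(1-\lim\phi_k)$.
\end{proof}

\subsection{Higher rank}
Here $\Gamma$ may be any sum of closed real $(j,j)$-forms with constant term $1$. We define $Z_z$ and $\Delta_k$ using $\gamma=[\Gamma]$.

\begin{prop}\label{AnalyticProp}
Suppose the rank one equation is solvable at $\zeta$. An indecomposable, sufficiently smooth bundle $E$ is solvable at large scale if and only if it is asymptotically stable.
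\end{prop}

Before the proof we rewrite the equation. Let $\alpha_0$ be a rank one solution. Note that the form $\alpha_0$ in the definition of solvability at large scale is always such a solution, by the leading term of \eqref{dHYM}. Put
\[
\Phi=\alpha_0-\zeta\omega,\qquad\eps=1/k,\qquad r=\rk E,\qquad c_\eps=-r^{-1}k^{-n}Z_{k\zeta}(E\otimes L^k).
\]
Then $c_\eps$ is a polynomial in $\eps$, and $\Phi^n/c_0$ is a positive volume form. Fix a metric on $L$ with curvature form $\alpha_0$. In terms of the normalised curvature $\Theta$ of a metric on $E$, equation \eqref{dHYM} becomes
\[
P_\eps(\Theta):=\frac1\eps\Imm\Big(\frac1{c_\eps}\sum_j\eps^j\frac{\Phi^{n-j}}{(n-j)!}\wedge(\Gamma e^\Theta)_{2j}\Big)=\sum_j\psi_j(\eps)\wedge\Theta^j=0.
\]
The $\psi_j(\eps)$ are closed real $(n-j,n-j)$-forms. They are smooth in $\eps$ up to $\eps=0$, and $\psi_j(0)=0$ for $j\geq2$.

The form $\psi:=\psi_1(0)=\Imm(\Phi^{n-1}/c_0)/(n-1)!$ is positive. Indeed, if $\lambda_j$ are the eigenvalues of $\alpha_0$, its coefficients in a diagonal frame are positive multiples of $\Imm(\lambda_j-\zeta)^{-1}>0$. So $\psi=\chi^{n-1}$ for a balanced metric $\chi$ \cite{Mi}, and \eqref{slope} is the slope defined by $\chi$. For any bundle $W$,
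\[
D_\eps(W):=\int_X\tr P_\eps(\Theta_W)=kr\Delta_k(W)=\rk W\,\big(\mu(W)-\mu(E)\big)+O(\eps).
\]

We use the moment map identity of \cite{CY,DMS}. Let $\nabla$ be a unitary connection, not necessarily integrable, and let $\xi$ be a Hermitian endomorphism. Set $M_\xi(\nabla)=\int_X\tr(\xi P_\eps(\Theta_\nabla))$. By Stokes' theorem and the Bianchi identity, the derivative of $M_\xi$ in the direction $y$ is $\Omega(\nabla\xi,y)$, where
\[
\Omega(x,y)=-\frac{\ii}{2\pi}\sum_j\sum_{l=0}^{j-1}\int_X\psi_j(\eps)\wedge\tr\big(x\wedge\Theta^l\wedge y\wedge\Theta^{j-1-l}\big).
\]
When $\Theta$ is bounded, $\Omega$ is a bounded bilinear form on $L^2$. For endomorphism-valued $(0,1)$-forms $u$, $v$ we then have
\begin{equation}\label{positivity}
\Omega(-u-u^*,v-v^*)=2\Rea\langle u,v\rangle+O(\eps|u||v|).
\end{equation}
Here $\langle u,v\rangle=\frac{\ii}{2\pi}\int_X\psi\wedge\tr(v^*\wedge u)$ is a positive multiple of the $L^2$ product of $\chi$, and $|\cdot|$ is its norm.

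\begin{proof}[Proof of Proposition \ref{AnalyticProp}]
Suppose first that $E$ is asymptotically stable, so it is $\mu$-semistable.

\smallskip
\emph{Step 1: a slice.} The bundle $E$ has a Jordan-H\"older filtration by subbundles, with graded object $E_0$. By the Li-Yau theorem \cite{LY} and a conformal change, $E_0$ has a metric $h_0$ with $P_0(\Theta)=0$. Its holomorphic endomorphisms are parallel. Let $G=\Aut(E_0)$, let $G_c$ be its unitary subgroup, and let $\fp$ be the space of parallel Hermitian endomorphisms. The group $G$ acts by conjugation on the space $V$ of harmonic $(0,1)$-forms with values in $\End E_0$.

The Kuranishi map $\kappa(v)=v+O(|v|^2)$ is the small solution of
\[
\kappa=v-\bar\partial_0^*\Box^{-1}(\kappa\wedge\kappa).
\]
It is a convergent power series in $v$ with $G$-equivariant terms.

Write $\bar\partial_E=\bar\partial_0+\beta$, with $\beta$ strictly upper triangular. Applying unipotent gauge transformations, one superdiagonal at a time, we may assume $\bar\partial_0^*\beta=0$. By integrability $\beta=\kappa(v_0)$, where $v_0$ is the harmonic part of $\beta$, and the series terminates at $v_0$. Therefore $\bar\partial_0+\kappa(g\cdot v_0)=g\bar\partial_Eg^{-1}$ for $g\in G$. The orbit $G\cdot v_0$ has $0$ in its closure, so we may take $v_0$ as small as we wish.

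\smallskip
\emph{Step 2: reduction to finite dimensions.} For small $v\in V$ and a Hermitian endomorphism $s\perp\fp$, consider the $h_0$-unitary connection with $(0,1)$-part $e^s(\bar\partial_0+\kappa(v))e^{-s}$. At $(s,v,\eps)=0$, the derivative of $P_\eps(\Theta)$ in $s$ is elliptic. By \eqref{positivity} it is self-adjoint with kernel $\fp$, and the derivative in $v$ vanishes because $v$ is harmonic.

The implicit function theorem, in a H\"older space of high order, gives a smooth $G_c$-equivariant map $s(v,\eps)$ such that the resulting connection $\nabla_v$ satisfies
\[
P_\eps(\Theta_{\nabla_v})=\nu\,\chi^n,\qquad\nu=\nu(v,\eps)\in\fp.
\]
Put $\delta=\eps+|v|$. The derivative of $s$ in $v$ is $O(\delta)$. So the derivative of $\nabla_v$ in the direction $u$ is $u-u^*+O(\delta|u|)$.

Let $\xi\in\fp$ and $u=[\xi,v]$. Differentiating the equivariance along $e^{\ii t\xi}$ gives
\[
\nabla_v\xi=-u-u^*+O(\delta|u|),\qquad[\xi,s]=O(\delta|u|).
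\]
We integrate the derivative of $M_\xi$ along $\nabla_{tv}$, $0\leq t\leq1$, and use \eqref{positivity}. This yields
\begin{equation}\label{moment}
\int_X\tr(\xi\nu)\chi^n=\tau(\xi)+\Rea\langle[\xi,v],v\rangle+O\big(\delta\,|v|\,|[\xi,v]|\big).
\end{equation}
Here $\tau(\xi)=\sum_\lambda\lambda D_\eps(E_\lambda)=O(\eps|\xi|)$, and $E_\lambda$ are the eigenbundles of $\xi$. In particular $\nu=O(\eps+|v|^2)$.

Since the forms $\psi_j$ are closed, the Bott-Chern construction \cite{Do} gives a functional $\cM$ on complex gauge transformations $f$ of $E$. Its derivative is $\Rea\int_X\tr(\dot ff^{-1}P_\eps(\Theta))$, where $\Theta$ is the curvature of $(f\bar\partial_Ef^{-1},h_0)$. For a small $\varrho>|v_0|$, define
\[
\cN(g)=\cM\big(e^{s(g\cdot v_0,\eps)}g\big)\quad\text{on}\quad G_\varrho=\{g\in G:|g\cdot v_0|\leq\varrho\}.
\]
This function is invariant under $G_c$ and under scalars. With $v=g\cdot v_0$,
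\begin{equation}\label{derivative}
\frac d{dt}\Big|_{t=0}\cN(e^{t\xi}g)=\int_X\tr(\xi\nu)\chi^n+O\big(\delta\,|\nu|\,|[\xi,v]|\big).
\end{equation}
Taking $\xi=\nu$ shows that $\nu=0$ at a critical point of $\cN$. This gives a solution on $E$ with bounded $\Theta$, which is smooth by elliptic regularity. It remains to find an interior minimum of $\cN$.

\smallskip
\emph{Step 3: the minimum is attained.} By the polar decomposition it is enough to consider $g=e^\xi\in G_\varrho$, with $\xi\in\fp$ traceless. The path $v_t=e^{t\xi}\cdot v_0$, $0\leq t\leq1$, stays in the ball of radius $\varrho$, because $|v_t|^2$ is convex. Its length $\int|[\xi,v_t]|\,dt$ is at most $C\varrho$, because each eigencomponent moves monotonically along a ray. So \eqref{moment} and \eqref{derivative} give
\[
\cN(e^\xi)=\tau(\xi)+O(1).
\]

Suppose a minimising sequence $\xi_i$ is unbounded. A limit $\xi$ of the vectors $\xi_i/|\xi_i|$ satisfies $\tau(\xi)\leq0$, and $|e^{t\xi}\cdot v_0|\leq\varrho$ for all $t\geq0$. Then $e^{t\xi}\beta e^{-t\xi}$ is also bounded for $t\geq0$.

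Let $\lambda_1<\dots<\lambda_l$ be the eigenvalues of $\xi$, so $l\geq2$. The boundedness means that $F_i=E_{\lambda_1}\oplus\dots\oplus E_{\lambda_i}$ is a holomorphic subbundle of $E$. Only finitely many Chern characters occur in this way. So, for small $\eps$, asymptotic stability gives
\[
\tau(\xi)=-\sum_{i<l}(\lambda_{i+1}-\lambda_i)D_\eps(F_i)>0.
\]
This is a contradiction.

\smallskip
\emph{Step 4: the minimum is interior.} The vectors whose $G$-orbit has $0$ in its closure form a closed cone in $V$. By the Kempf-Ness theorem, the linear moment map has no zeros on this cone other than $0$. So there is $c>0$ such that, whenever $v\in G\cdot v_0$ and $|v|=\varrho$, some unit $\xi\in\fp$ has $\langle[\xi,v],v\rangle\geq c\varrho^2$.

The derivative \eqref{derivative} is then at least $c\varrho^2-C(\eps+\varrho^3)$. This is positive if we first choose $\varrho$ small and then $\eps$ small. Moving in the direction $-\xi$ decreases both $|v|$ and $\cN$. So the minimum is not on the boundary, and $E$ is solvable at large scale.

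\smallskip
\emph{The converse.} Suppose there are solutions with bounded $\Theta$. Then $\psi\wedge\Theta+\psi_0(0)=O(\eps)$, so $E$ is $\mu$-semistable by the Chern-Weil inequality. By \eqref{expansion} it remains to consider a subbundle $F$ with $\mu(F)=\mu(E)$. Let $\beta$ be its second fundamental form, viewed as a $(0,1)$-form with values in $\Hom(E/F,F)$.

We claim that $\beta$ is uniformly bounded. Let $e$ be the holomorphic section of $W=\Lambda^{\rk F}E\otimes(\det F)^{-1}$ defined by $F$. For a suitable fixed metric on $\det F$, the curvature of $W$ is bounded and $\psi\wedge\Theta_W=O(\eps)$. Normalise $e$ to have supremum $1$. In Uhlenbeck's local gauges \cite{Uh}, the equation $\bar\partial e=0$ gives a uniform bound on $\nabla e$. The Bochner formula gives $\|\nabla e\|^2_{L^2}=O(\eps)$. Hence the pointwise norm of $e$ tends to $1$ uniformly. The claim follows, since $\beta$ is bounded pointwise by a constant times the ratio of the norms of $\nabla e$ and $e$.

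So the connections $\nabla_F\oplus\nabla_{E/F}+t(\beta-\beta^*)$, $0\leq t\leq1$, have bounded curvature. Let $\xi$ be the orthogonal projection onto $F$. Integrating the derivative of $M_\xi$ along this path and using \eqref{positivity}, we get
\[
0=D_\eps(F)+(1+O(\eps))|\beta|^2.
\]
Since $E$ is indecomposable, $\beta\neq0$. Thus $\Delta_k(F)<0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{EquivThm}
Let $\zeta\in\Sigma$, and suppose that $\zeta$ is supercritical or that the rank one equation is solvable at $\zeta$. Let $E$ be indecomposable and sufficiently smooth. Then $E\otimes L^k$ is $\sigma_{k\zeta}$-stable for all large $k$ if and only if $E$ is asymptotically stable, if and only if $E$ is solvable at large scale.
\end{thm}

\begin{proof}
Combine Theorem \ref{AlgThm}, Corollary \ref{RankOne} and Proposition \ref{AnalyticProp}.
\end{proof}

Let $D$ be a rational divisor class with $D\cdot H^{n-1}\neq0$. The rational function $D\cdot(\alpha-\zeta H)^{n-1}/(\alpha-\zeta H)^n$ is not constant, so it is real only on a real algebraic curve. Let $\mathcal W\subset\HH$ be the union of these countably many curves with the set $S\setminus\Sigma$ of Corollary \ref{GenericCor}. It has measure zero.

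\begin{thm}\label{MainThm}
Let $\zeta\notin\mathcal W$. Suppose $E\otimes L^k$ is $\sigma_{k\zeta}$-semistable for all large $k$, with phases converging to a point of $(0,1)$.
\begin{enumerate}
\item[$(i)$] If $E$ is sufficiently smooth and $E\otimes L^k$ is stable for all large $k$, then $E$ is solvable at large scale.
\item[$(ii)$] If $\rk E$ and $c_1(E)\cdot H^{n-1}$ are coprime, then $E$ is $\mu$-stable. It is solvable at large scale for every $\Gamma$ as in Proposition \ref{AnalyticProp}, including $\Gamma=1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{GenericCor}, $\zeta\in\Sigma$. Since $E$ is narrow, $\zeta$ is supercritical. A stable object is indecomposable, so $(i)$ follows from Theorem \ref{EquivThm}.

In $(ii)$, $E$ is $\mu$-semistable by Theorem \ref{AlgThm}. Let $F\subset E$ have $0<\rk F<\rk E$. By coprimality, the class $D=c_1(F)/\rk F-c_1(E)/\rk E$ has $D\cdot H^{n-1}\neq0$. As $\zeta\notin\mathcal W$, we get $\mu(F)\neq\mu(E)$. So $E$ is $\mu$-stable. It is then indecomposable, sufficiently smooth, and asymptotically stable for every $\Gamma$. We conclude by Corollary \ref{RankOne} and Proposition \ref{AnalyticProp}.
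\end{proof}

\section{Examples}\label{ExSec}

We now produce line bundles satisfying the assumptions of Theorem \ref{EquivThm}. Let $\alpha_0\in\alpha$ be any closed real $(1,1)$-form, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ relative to $\omega$. Put $l_j=\min_X\lambda_j$ and $u_j=\max_X\lambda_j$.

\begin{prop}\label{PoissonProp}
For $\zeta=b+\ii a$ we have
\begin{align*}
\liminf_{k\to\infty}\phi^-_{k,\zeta}(\olo)&\geq1-\frac1\pi\sum_j\arccot\frac{l_j-b}a,\\
\limsup_{k\to\infty}\phi^+_{k,\zeta}(\olo)&\leq1-\frac1\pi\sum_j\arccot\frac{u_j-b}a.
\end{align*}
\end{prop}

\begin{proof}
We work with $\iota_*L^k$ on $\PP^N$, where the stability conditions exist on all of $\HH$.

The function $\phi^+_{k,\zeta}$ is subharmonic in $\zeta$. Indeed, at a given point choose a stable object of maximal phase with a nonzero map to $\iota_*L^k$. It stays stable nearby, and its phase is a harmonic function touching $\phi^+$ from below. Similarly $\phi^-$ is superharmonic. These functions are uniformly bounded and locally equicontinuous. So any subsequential limits $\phi^\pm_\infty$ have the same properties.

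The bundle $\olo_{\PP^N}(j)$ is semistable for every $z\in\HH$ (\cite{LLL}, Section 4). Its phase is $1-\frac N\pi\arccot\frac{j-\Rea z}{\Imm z}$, since this is the only continuous choice with values in $[1-N,1]$.

For $t\in\Q$ put $q^+(t)=\#\{j:l_j\leq t\}$ and $q^-(t)=\#\{j:u_j<t\}$. Let $j=\lfloor kt\rfloor$. By the Andreotti-Grauert vanishing theorem \cite{AG} and Serre duality, for large $k$ and $0\leq c\leq N$,
\[
H^i(X,L^k(-j-c))=0\quad\text{unless}\quad q^-(t)\leq i\leq q^+(t).
\]
By Beilinson's resolution, $\iota_*L^k$ is an iterated extension of the objects
\[
H^i(X,L^k(-j-c))\otimes\Omega^c_{\PP^N}(c+j)[c-i].
\]
Apply Lemma \ref{EstLem} $(b)$ on $\PP^N$. With $\theta_t=1-\frac N\pi\arccot\frac{t-b}a$, we obtain
\[
\phi^-_\infty\geq\theta_t-q^+(t),\qquad\phi^+_\infty\leq\theta_t+N-q^-(t).
\]

As $\zeta$ tends to a real point $x$, we have $\theta_t\to1$ if $t>x$, and $\theta_t\to1-N$ if $t<x$. So, for all but finitely many $x$, the boundary values of $\phi^-_\infty$ are at least $1-q^+(x)$, and those of $\phi^+_\infty$ are at most $1-q^-(x)$. The stated bounds are the Poisson integrals of these two step functions.
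\end{proof}

Replacing $(L,\zeta)$ by $(L^s,s\zeta)$, all our results make sense for $\Q$-line bundles, with $k$ divisible.

\begin{cor}
Suppose a real divisor class $\alpha_*$ has a representative with constant eigenvalues relative to $\omega$, and let $\zeta\in\HH$. For all $\Q$-line bundles $L$ with $c_1(L)$ sufficiently close to $\alpha_*$, we have $\zeta\in\Sigma$ and the rank one equation is solvable at $\zeta$. So Theorem \ref{EquivThm} applies.
\end{cor}

\begin{proof}
The polynomial $(\alpha_*-\zeta H)^n$ has only real roots. A nearby class has a representative with nearly constant eigenvalues. By Proposition \ref{PoissonProp} and equicontinuity, $w_{k,\zeta'}(\olo)$ is then as small as we wish, for large $k$ and $\zeta'$ in a fixed disc around $\zeta$. The threshold in Proposition \ref{GapProp} is locally uniform in $p$, so $\zeta\in\Sigma$.

The representative of $\alpha_*$ solves the rank one equation. The linearisation of this equation is a scalar elliptic operator without zeroth order term. So nearby classes contain solutions, by the implicit function theorem.
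\end{proof}

\begin{exm}
On any $X$ we may take $\alpha_*=tH$ with $t\in\R$. The limiting phase $1-\frac n\pi\arccot\frac{t-b}a$ takes every value in $(1-n,1)$. When the Picard number is at least $2$, the nearby classes are in general not proportional to $H$, and the metric $\chi$ need not be K\"ahler. On an abelian variety with flat $\omega$, the corollary applies to every $L$ and every $\zeta$.
\end{exm}

\end{document}
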